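\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{{\mathcal G}}
\newcommand{\uqp}{{\sf u}_q^+(\G)}
\newcommand{\Zn}{{\bf Z}/n{\bf Z}}
\newcommand{\free}{k\langle x,y\rangle}
\newcommand{\pr}{{\rm pr}}
\newcommand{\fin}{\hfill$\Box$\vskip3mm}

\title{Half-quantum groups, Cayley graphs and a direct proof of wildness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Cibils: in types ${\bf A}$, ${\bf D}$, ${\bf E}$ and at a root of unity of order $n\geq 5$, the half-quantum group $\uqp$ has an admissible presentation on a Cayley graph of $(\Zn)^t$, and it is wild unless the rank $t$ is $1$. From a pair of matrices we write down a $\uqp$-module, and we check by hand that the resulting functor is fully faithful. Hence $\uqp$ is even strictly wild for $t\geq 2$, over any field containing $q$.
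\end{abstract}

\section{Introduction}

Let $C$ be a positive definite symmetric Cartan matrix of size $t$, let $\G$ be its Lie algebra, and let $q$ be an element of multiplicative order $n\geq 5$ in a field $k$. The half-quantum group $\uqp$ is the Borel part of Lusztig's finite dimensional quantum group \cite{lu}. Cibils \cite{ci} presented it as an admissible quotient of the path algebra of a Cayley graph, and proved that its representation type is finite for $t=1$ and wild for $t\geq 2$. The aim of this note is to obtain these results by linear algebra.

The proofs of wildness that we know are indirect. In \cite{ci} the separated quiver settles the case $t\geq 3$. To reach $t=2$, the subalgebra generated by the $E_i$ is mapped onto one of Ringel's wild local algebras \cite{ri}. Wildness is then carried up to $\uqp$ by a theorem of Bondarenko and Drozd \cite{bodr}, whose hypothesis is checked on a Poincar\'e-Birkhoff-Witt basis. Brown and Gordon \cite{brgo} start from a wild truncated polynomial algebra and use skew group algebras and degenerations. Feldvoss and Witherspoon \cite{fewi}, see also K\"ulshammer \cite{ku}, use support varieties, finite generation of cohomology and Crawley-Boevey's theorem on tame algebras. These later works require $n$ to be odd. On the other hand they include non-symmetric Cartan matrices, which neither \cite{ci} nor this note considers.

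We verify the definition of wildness directly, with one construction for all $t\geq 2$ and $n\geq 5$. No algebra has to be known to be wild beforehand, and no transfer theorem is needed. In the Cayley graph, going alternately forwards along $E_2$ and backwards along $E_1$ traces a closed zigzag. We put a block companion matrix on one of its arrows and identity maps on the others. Then we attach one more vertex by two coordinate projections, so as to form a commutative square. Any product of three $E_i$'s acts by zero, so this square is the only relation to be checked. The identities and the projections force a morphism to be given by a single linear map, which must intertwine the entries of the companion matrix.

The ingredients are classical. If the action of the $K_i$ is forgotten, our modules are modules over $k[X,Y]/(X,Y)^3$. The wildness of commuting nilpotent pairs goes back to Gelfand and Ponomarev \cite{gepo} and Drozd \cite{dr}, see also \cite{bo}. The closest model is the graded version of that problem, the wild Beilinson algebra obtained by adding a vertex to the Kronecker quiver, see \cite{bi,wo}. Storing several matrices in a companion matrix is a standard device as well. What we add is to unroll the two Kronecker arrows into a zigzag of the Cayley graph. The $K_i$ then act on the module, and their eigenspaces make the functor full.

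Section 2 gives the presentation by paths; the isomorphism there is the Fourier transform of \cite{ci}, read off from a basis. Section 3 determines the representation type and uses only the definitions of Section 2.

\section{Weights and paths for half-quantum groups}

Write $C=(a_{ij})$, so that $a_{ii}=2$ and $a_{ij}=a_{ji}\in\{0,-1\}$ for $i\neq j$. The Dynkin diagram need not be connected. Let $e$ be the order of $q^2$, that is $n$ or $n/2$ according as $n$ is odd or even; note that $e\geq 3$. The algebra $\uqp$ is generated by $K_1,\dots,K_t,E_1,\dots,E_t$ with the following relations.
\begin{itemize}
\item[{\bf I}] $K_i^n=1$, \ $K_iK_j=K_jK_i$, \ $K_iE_j=q^{a_{ij}}E_jK_i$.
\item[{\bf II}] $E_i^e=0$, \ $E_iE_j-E_jE_i=0$ if $a_{ij}=0$,

$E_i^2E_j-(q+q^{-1})E_iE_jE_i+E_jE_i^2=0$ if $a_{ij}=-1$.
\item[{\bf III}] $E_\beta^e=0$ for each non-simple positive root $\beta$.
\end{itemize}
Here $E_\beta$ is Lusztig's root vector, a homogeneous polynomial in the $E_i$ whose degree is the height of $\beta$. The feature of this list that matters is:
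\begin{quote}
$(*)$ \ Apart from the commutators $E_iE_j-E_jE_i$, the relations {\bf II} and {\bf III} are homogeneous polynomials of degree at least $3$ in the $E_i$.
\end{quote}
As in \cite{ci}, we take from \cite[5.10]{lu} the fact that $\uqp$ is finite dimensional. It is used once, in the last sentence of the proof of Theorem \ref{paths}. The relations {\bf III} belong to Lusztig's algebra, although they are not displayed in \cite{ci}. Except for that sentence, all our proofs are valid with or without them.

Let $P=(\Zn)^t$ and let $\alpha_j\in P$ be the $j$-th column of $C$.

\vskip2mm\noindent
{\bf Definition}: The quiver $Q$ has $P$ as set of vertices, and an arrow $\lambda\to\lambda+\alpha_j$ with label $j$ for each $\lambda\in P$ and each $j=1,\dots,t$. Thus $Q$ is the Cayley graph of $P$ for the family $\alpha_1,\dots,\alpha_t$.
\vskip2mm

Since $k$ contains an element of order $n$, its characteristic does not divide $n$. By orthogonality of characters, the group algebra of $G=\langle K_1,\dots,K_t\rangle\cong P$ has a basis of orthogonal idempotents with sum $1$, namely
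$$\varepsilon_\lambda=n^{-t}\sum_{z\in P}q^{-\lambda\cdot z}K_1^{z_1}\cdots K_t^{z_t}\qquad(\lambda\in P).$$
The relations {\bf I} give
\begin{equation}\label{shift}
K_i\varepsilon_\lambda=q^{\lambda_i}\varepsilon_\lambda,\qquad
E_j\varepsilon_\lambda=\varepsilon_{\lambda+\alpha_j}E_j .
\end{equation}
So a module $M$ is the direct sum of its weight spaces $M_\lambda=\varepsilon_\lambda M$, and morphisms preserve them. Conversely, take any spaces $M_\lambda$ and any linear maps $E_j:M_\lambda\to M_{\lambda+\alpha_j}$, one for each arrow of $Q$. If $K_i$ acts on $M_\lambda$ by $q^{\lambda_i}$, then the relations {\bf I} hold on $\bigoplus M_\lambda$.

Let $kQ$ be the path algebra, with paths composed from right to left, and let $F$ be the ideal generated by the arrows. An ideal $J$ is {\em admissible} if $F^N\subset J\subset F^2$ for some $N$. For a word $w=E_{j_s}\cdots E_{j_1}$, let $w_\lambda$ be the path which starts at $\lambda$ and follows the labels $j_1,\dots,j_s$. By linearity this defines $r_\lambda\in kQ$ for every polynomial $r$ in the $E_i$.

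\begin{thm}\label{paths}
The algebra $\uqp$ is isomorphic to $kQ/J$, where $J$ is generated by the elements $r_\lambda$ with $\lambda\in P$ and $r$ a relation {\bf II} or {\bf III}. The ideal $J$ is admissible.
\end{thm}
{\bf Proof}: The relations {\bf I} alone define the skew group algebra of $G$ acting on the free algebra $k\langle E_1,\dots,E_t\rangle$. It has as a basis the elements $w\varepsilon_\lambda$, where $w$ is a word and $\lambda\in P$. By (\ref{shift}), the product $(w'\varepsilon_\mu)(w\varepsilon_\lambda)$ equals $w'w\varepsilon_\lambda$ if the path $w_\lambda$ ends at $\mu$, and is zero otherwise. Hence $w\varepsilon_\lambda\mapsto w_\lambda$ is an algebra isomorphism onto $kQ$. A relation $r=\sum_\lambda r\varepsilon_\lambda$ generates the same ideal as the family of all $r\varepsilon_\lambda$, which proves the first assertion.

By $(*)$, the ideal $J$ is homogeneous for the length of paths and lies in $F^2$. The graded algebra $kQ/J\cong\uqp$ is finite dimensional, so it vanishes in all large degrees, that is $F^N\subset J$ for some $N$.
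\fin

\section{Representation type}

A module over the free algebra $\free$ is a vector space $W$ with two endomorphisms $x$ and $y$. An algebra $\Lambda$ is {\em wild} if there is a $\Lambda$-$\free$-bimodule $B$, free of finite rank over $\free$, such that the functor $B\otimes_{\free}-$ on finite dimensional modules preserves indecomposability and takes non-isomorphic modules to non-isomorphic modules. It is {\em strictly wild} if this functor can be chosen fully faithful. Strictly wild algebras are wild, because a fully faithful linear functor preserves endomorphism algebras and detects isomorphisms.

\begin{thm}\label{wild}
If $t\geq 2$ and $n\geq 5$, then $\uqp$ is strictly wild.
\end{thm}
{\bf Proof}: Put $\delta=\alpha_2-\alpha_1$ and $\omega=\alpha_1+\alpha_2$. Let $m$ be the order of $\delta$ in $P$, and consider the three sets of vertices
$$L_0={\bf Z}\delta,\qquad L_1=L_0+\alpha_1=L_0+\alpha_2,\qquad L_2=\{\omega\}.$$
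They are disjoint. Indeed, the homomorphism $\lambda\mapsto\lambda_1+\lambda_2$ sends both $\alpha_1$ and $\alpha_2$ to $c=2+a_{12}\in\{1,2\}$. Its values on $L_0$, $L_1$, $L_2$ are therefore $0$, $c$, $2c$, and these are distinct modulo $n$.

\vskip2mm\noindent
{\em The module.} Given a $\free$-module $W$, define $M=M(W)$ by
$$M_\lambda=W\oplus W\ \mbox{ for }\lambda\in L_0\cup L_1,\qquad M_\omega=W,$$
all other weight spaces being zero. Four arrows of $Q$ act as in the square
$$\begin{CD}
M_0 @>{E_1\,=\,{\rm id}}>> M_{\alpha_1}\\
@V{E_2\,=\,T}VV @VV{E_2\,=\,\pr_1}V\\
M_{\alpha_2} @>>{E_1\,=\,\pr_2}> M_\omega
\end{CD}$$
where
$$T(u,v)=(xu+yv,\ u),\qquad \pr_1(u,v)=u,\qquad \pr_2(u,v)=v.$$
Every other arrow which starts in $L_0$ and has label $1$ or $2$ acts as the identity of $W\oplus W$. All the remaining arrows act by zero. In particular $E_j=0$ for $j>2$.

The relations {\bf I} hold by construction. Non-zero maps go only from $L_0$ to $L_1$ and from $L_1$ to $L_2$, so any product of three $E_i$'s is zero. For the same reason $E_1E_2$ and $E_2E_1$ take their values in $M_\omega$, hence they vanish on $M_\lambda$ for $\lambda\neq0$. On $M_0$ both send $(u,v)$ to $u$. Thus all the $E_i$ commute on $M$, and by $(*)$ we have a $\uqp$-module.

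A $\free$-linear map $g:W\to W'$ gives a morphism $M(g)$, by applying $g$ to each copy of $W$. The functor $M$ so defined is faithful. The generators of $\uqp$ act on $M(W)=W^{4m+1}$ through matrices with entries in $\free$ which do not depend on $W$. Hence $M$ is the tensor product with the bimodule $M(\free)$, which is free of rank $4m+1$ over $\free$.

\vskip2mm\noindent
{\em The morphisms.} Let $\varphi:M(W)\to M(W')$ be $\uqp$-linear, with components $\varphi_\lambda$ on the weight spaces. The components at the two ends of an identity arrow are equal. The identity arrows form a zigzag
$$\delta+\alpha_1\ \xleftarrow{\,1\,}\ \delta\ \xrightarrow{\,2\,}\ 2\delta+\alpha_1\ \xleftarrow{\,1\,}\ 2\delta\ \xrightarrow{\,2\,}\ \cdots\ \xrightarrow{\,2\,}\ m\delta+\alpha_1\ \xleftarrow{\,1\,}\ m\delta=0$$
through all of $L_0\cup L_1$. So the $\varphi_\lambda$ with $\lambda\in L_0\cup L_1$ are one and the same map $f:W\oplus W\to W'\oplus W'$. Put $g=\varphi_\omega$. The two arrows of the square ending at $\omega$ give $\pr_1f=g\,\pr_1$ and $\pr_2f=g\,\pr_2$, which means that $f(u,v)=(gu,gv)$. Finally, the first coordinate of $fT=Tf$ reads
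$$g(xu+yv)=x\,g(u)+y\,g(v)\qquad\mbox{for all }u,v\in W.$$
Therefore $g$ is $\free$-linear and $\varphi=M(g)$. The functor is full.
\fin

\begin{rem}\rm
The hypothesis on $n$ served only to ensure that $e\geq3$ and that $0$, $c$, $2c$ are distinct modulo $n$, so the proof also applies to $n=3$. Moreover the construction can be translated by any element of $P$, hence placed in any connected component of $Q$. Consequently every block of $\uqp$ is strictly wild when $t\geq 2$.
\end{rem}

There remains the case $t=1$, which is treated in \cite{aqqg}. For completeness we give the usual argument for the Jordan form, keeping track of weights.

\begin{pro}
The algebra ${\sf u}_q^+(sl_2)$ has at most $ne$ isomorphism classes of finite dimensional indecomposable modules. In particular it is not wild.
\end{pro}
{\bf Proof}: Let $M$ be indecomposable, write $E=E_1$, and let $\ell$ be minimal with $E^\ell M=0$, so that $1\leq\ell\leq e$. Choose a weight vector $v\in M_\lambda$ with $E^{\ell-1}v\neq0$. Choose also a linear form $\psi$ on $M$ which takes the value $1$ on $E^{\ell-1}v$ and vanishes on the weight spaces not containing this vector. The subspaces
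$$S=\sum_{i=0}^{\ell-1}kE^iv\qquad\mbox{and}\qquad S'=\bigcap_{j=0}^{\ell-1}\ker(\psi E^j)$$
are stable under $E$ and spanned by weight vectors, so they are submodules. The matrix $\left(\psi(E^{i+j}v)\right)_{0\leq i,j<\ell}$ has ones on the antidiagonal and zeros below it, hence it is invertible. It follows that the $E^iv$ form a basis of $S$ and that $M=S\oplus S'$. Thus $M=S$, and this module is determined up to isomorphism by the pair $(\lambda,\ell)$. The last assertion holds because $\free$ has indecomposable modules of every positive dimension.
\fin

\small
\begin{thebibliography}{99}

\bibitem{bi} D. Bissinger, Representations of constant socle rank for the Kronecker algebra, arXiv:1610.01377.

\bibitem{bodr} V.M. Bondarenko, Yu.A. Drozd, The representation type of finite groups, Zap. Nauchn. Sem. LOMI {\bf 71} (1977), 24--41.

\bibitem{bo} K. Bongartz, Representation embeddings and the second Brauer-Thrall conjecture, arXiv:1611.02017.

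\bibitem{brgo} K.A. Brown, I. Gordon, The ramifications of the centres: quantised function algebras at roots of unity, Proc. London Math. Soc. (3) {\bf 84} (2002), 147--178.

\bibitem{aqqg} C. Cibils, A quiver quantum group, Comm. Math. Phys. {\bf 157} (1993), 459--477.

\bibitem{ci} C. Cibils, Half-quantum groups at roots of unity, path algebras, and representation type, Internat. Math. Res. Notices 1997, no. 12, 541--553.

\bibitem{dr} Yu.A. Drozd, Representations of commutative algebras, Funct. Anal. Appl. {\bf 6} (1972), 286--288.

\bibitem{fewi} J. Feldvoss, S. Witherspoon, Support varieties and representation type of small quantum groups, arXiv:0910.1383.

\bibitem{gepo} I.M. Gelfand, V.A. Ponomarev, Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space, Funct. Anal. Appl. {\bf 3} (1969), 325--326.

\bibitem{ku} J. K\"ulshammer, Representation type of Frobenius-Lusztig kernels, arXiv:1108.4219.

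\bibitem{lu} G. Lusztig, Finite dimensional Hopf algebras arising from quantized universal enveloping algebras, J. Amer. Math. Soc. {\bf 3} (1990), 257--296.

\bibitem{ri} C.M. Ringel, The representation type of local algebras, in: Representations of Algebras, Lecture Notes in Math. {\bf 488}, Springer, 1975, 282--305.

\bibitem{wo} J. Worch, AR-components for generalized Beilinson algebras, arXiv:1401.5947.

\end{thebibliography}

\end{document}
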